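\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bg}{\overline{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
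\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\numberwithin{equation}{section}

\title{Lie rigidity and uniqueness of addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field $\mathbb F$ of characteristic zero, and suppose that $\mathbb F$ is algebraically closed or that $\mathfrak g$ is semisimple. We prove that all bracket-preserving maps from $\mathfrak g$ into Lie rings are additive if and only if every element of $\mathfrak g$ is a commutator. This establishes a conjecture of Arzhantsev for all split semisimple Lie algebras in characteristic zero, in particular for all complex ones. For bijections we show that every Lie ring with trivial center has unique addition, which solves another problem of Arzhantsev. Apart from one borderline case, we also characterize the finite-dimensional Lie algebras with unique addition over an algebraically closed field of characteristic zero.
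\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lie ring} is an abelian group with a biadditive alternating bracket satisfying the Jacobi identity. A \emph{commutator} is an element of the form $[x,y]$, as opposed to a sum of such elements. A map $\phi:\cR\to\cL$ between Lie rings is \emph{Lie multiplicative} if
\[
\phi([x,y])=[\phi(x),\phi(y)],\qquad x,y\in\cR .
\]
Nothing else is required of $\phi$. We call $\cR$ \emph{Lie rigid} if every Lie multiplicative map from $\cR$ into any Lie ring is additive. If this holds for all Lie multiplicative bijections, then $\cR$ is said to have \emph{unique addition}.

For associative rings, the additivity of multiplicative bijections has been studied since the work of Rickart and Martindale \cite{Rickart,Martindale}. In the Lie setting, Arzhantsev proved uniqueness of addition for semisimple Lie algebras over algebraically closed fields of characteristic zero \cite{Arz01}, and Mayorova proved it for Chevalley algebras over rings containing $1/6$ \cite{Mayorova}. The known general criterion applies to finite-dimensional algebras over infinite fields and requires two elements whose centralizers meet trivially. The paper \cite{Arz} reviews this theory and raises, among others, three questions.
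\begin{enumerate}
\item[(A)] Is every injective Lie multiplicative map on a semisimple Lie algebra additive? Arzhantsev conjectures that it is.
\item[(B)] Does every Lie ring with trivial center have unique addition \cite[Problem~2]{Arz}?
\item[(C)] Which finite-dimensional Lie algebras have unique addition? This is described there as the main problem.
\end{enumerate}
The property in (A) is equivalent to Lie rigidity, since $\phi$ may be replaced by $x\mapsto(\phi(x),x)$ \cite[Proposition~4.3]{Sos2}. Sosnov recently verified it for $\fsl_2$ in characteristic different from $2$ and, by computer, for $\fsl_3(\FF_2)$. He also answered (C) for $\mathfrak{gl}_n$ and $\fsl_n$ \cite{Sos1}, and decided both properties for the Schr\"odinger algebras \cite{Sos2}. In characteristic zero, $\fsl_2$ appears to be the only simple Lie algebra for which (A) was known.

Our approach comes from Jordan theory. Gogi\'c, Kazalicki and Toma\v{s}evi\'c \cite{GKTrigid} proved that Jordan multiplicative maps on $M_n(\FF)$, $n\ge2$, are additive up to a constant, away from characteristic $2$. Their idea is to find a single additive relation and to move it around with the semigroup generated by the multiplication operators. In their case this is the semigroup of all linear endomorphisms \cite{GKTsemi}. For a Lie algebra it consists of singular operators only. The idea can nevertheless be adapted, and it gives the following result.

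\begin{theorem}[Main theorem]\label{thm:main}
Let $\fg$ be a finite-dimensional Lie algebra over a field $\FF$ of characteristic zero. Assume that $\FF$ is algebraically closed or that $\fg$ is semisimple. Then $\fg$ is Lie rigid if and only if every element of $\fg$ is a commutator.
\end{theorem}

Necessity is elementary and is due to Sosnov \cite[Lemma~4.3]{Sos1}. Sufficiency also answers \cite[Question~4.12]{Sos2} for the algebras in the theorem. Every element is a commutator in a split semisimple Lie algebra of characteristic zero, by Brown's theorem \cite{Brown}, and in a compact real semisimple Lie algebra, by the Lie algebra version of Got\^o's theorem \cite{MN}. We therefore obtain the conjecture in these cases. Further real forms are covered by \cite{Akhiezer}.

\begin{corollary}\label{cor:conjecture}
Split semisimple Lie algebras over fields of characteristic zero, and compact real semisimple Lie algebras, are Lie rigid. In particular, \textup{(A)} holds over every algebraically closed field of characteristic zero.
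\end{corollary}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. For simple $\fg$, the Zariski closure of the multiplication semigroup contains a large special linear group. This allows us to transport additivity to the image of every operator in the semigroup, by induction on the rank. An induction on $\dim\fg$ then gives additivity on the Fitting component $(\ad x)^{\dim\fg}\fg$ of every element $x$ of an arbitrary $\fg$. If all elements are commutators, a second transport argument shows that $\phi([x,y])$ is additive in $x$ and in $y$. The remaining obstruction is a quotient of $H_2(\fg)$, and we show that it vanishes. Remark~\ref{rem:general} gives the resulting criterion for every $\fg$ over every field of characteristic zero.

Section~\ref{sec:bijections} deals with bijections. Question (B) has a positive answer, with no assumption of finiteness or on the characteristic.

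\begin{theorem}\label{thm:centerless}
Let $\phi:\cR\to\cL$ be a Lie multiplicative bijection of Lie rings, and let $x,y\in\cR$. Then $\phi(x+y)-\phi(x)-\phi(y)$ lies in the second center of $\cL$. It lies in the center if $\cR$ is $2$-torsion-free. In particular, every Lie ring with trivial center has unique addition.
\end{theorem}

This also settles \cite[Problem~4]{Arz}. Applied to associative rings, it shows that Lie multiplicative bijections on any $2$-torsion-free ring are additive modulo the center. Results of this kind were known for certain rings with nontrivial idempotents \cite{BDH,QiHou}.

Finally, we answer (C) over algebraically closed fields of characteristic zero, except in one case.

\begin{theorem}\label{thm:UA}
Let $\fg$ be a finite-dimensional Lie algebra over an algebraically closed field of characteristic zero. Let $\fz$ be its center and $\cN$ the constructible set of its non-commutators. Exclude the case in which both $\dim\fz=1$ and $\dim\cN=\dim\fg-1$. Then $\fg$ has unique addition if and only if each coset of $\fz$ contains at most one element of $\cN$.
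\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Let $\phi:\cR\to\cL$ be Lie multiplicative. Then $\phi(0)=0$. We write
\[
\Delta(a,b):=\phi(a+b)-\phi(a)-\phi(b),\qquad \rho_x:=\ad\phi(x),
\]
and call $\Delta$ the \emph{defect} of $\phi$. Each $\rho_x$ is an additive operator on $\cL$, and $\rho_{[x,y]}=\rho_x\rho_y-\rho_y\rho_x$. We shall use three identities, also recorded in \cite[Section~2]{Sos1}:
\begin{gather}
\rho_x\Delta(a,b)=\Delta([x,a],[x,b]),\label{eq:transport}\\
\Delta\bigl([[x,y],z],[y,[x,z]]\bigr)=0,\label{eq:jacobi}\\
\Delta(a,b)+\Delta(a+b,c)=\Delta(b,c)+\Delta(a,b+c).\label{eq:cocycle}
\end{gather}
The first and third follow from the definitions. The second holds because the identity $[[x,y],z]+[y,[x,z]]=[x,[y,z]]$ is valid in both rings.

The \emph{multiplication semigroup} $\cS$ of $\cR$ consists of the products $\ad c_1\cdots\ad c_m$ with $m\ge1$ and $c_i\in\cR$. We say that $\phi$ is \emph{additive on} a subgroup $W$ if $\Delta(W,W)=0$.

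\begin{lemma}\label{lem:transport}
Let $W$ be an additive subgroup of $\cR$.
\begin{enumerate}
\item[(a)] If $\phi$ is additive on $W$, then it is additive on $\Theta W$ for every $\Theta\in\cS$.
\item[(b)] If $\phi$ is additive on $[x,W]$ and on $[y,W]$, then it is additive on $[[x,y],W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:transport}, $\phi$ is additive on $[x,W]$ exactly when $\rho_x$ annihilates $\Delta(W,W)$. This gives (a). Part (b) follows from $\rho_{[x,y]}=\rho_x\rho_y-\rho_y\rho_x$.
\end{proof}

From now on, $\FF$ is a field of characteristic zero with algebraic closure $\overline\FF$, and $\fg$ is a Lie algebra of finite dimension $n$ over $\FF$. For $x\in\fg$, set
\[
\fg_1(x):=(\ad x)^n\fg .
\]
By Fitting's lemma, $\ad x$ is invertible on $\fg_1(x)$. If $\fa$ is an ideal, then $(\ad x)^n\fa=\fa\cap\fg_1(x)$, and $\fg_1(x)$ maps onto $(\fg/\fa)_1(x+\fa)$. Standard structure theory, for which we refer to \cite{Jacobson}, is used freely.

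\begin{lemma}\label{lem:generic}
Let $\fs$ be a finite-dimensional semisimple Lie algebra over $\FF$, let $M$ be a finite-dimensional $\fs$-module, and let $c\in\fs$ and $m\ge1$. Then $\ker c+x^mM=M$ for all $x$ in a nonempty Zariski-open subset of $\fs$.
\end{lemma}

\begin{proof}
The condition says that $cx^m$ has the largest possible rank on $M$, namely $\rk c$, so it is open. Since $\FF$ is infinite, it suffices to find one such $x$ over $\overline\FF$. Let $c=c_s+e$ be the Jordan decomposition. If $e=0$, take $x=c$. Otherwise, the Jacobson--Morozov theorem gives an $\fsl_2$-triple $(e,h,f)$ in the centralizer of $c_s$. Put $x=c_s+t(e+f)$, where $t\ne0$ is chosen so that $x$ is invertible on each eigenspace of $c_s$ with nonzero eigenvalue. As $x$ is semisimple, $x^mM=xM$.

On the kernel of $c_s$ we have $c=e$ and $x=t(e+f)$. An irreducible $\fsl_2$-submodule of this kernel has a basis $v_0,\dots,v_d$ with $ev_0=0$ and $fv_i=v_{i+1}$ for $i<d$. Then $(e+f)v_i\in v_{i+1}+\overline\FF v_{i-1}$ for $i<d$, where $v_{-1}=0$. Hence $v_0$ and the image of $e+f$ span the submodule.
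\end{proof}

The next fact is known from the theory of matrix semigroups; see \cite{Reutenauer}. We include a proof.

\begin{lemma}\label{lem:stable}
Let $T_1,T_2,\ldots$ be endomorphisms of an $n$-dimensional vector space $E$. There are $i<j$ such that $T_{ij}:=T_i\cdots T_{j-1}$ has the same rank as its square.
\end{lemma}

\begin{proof}
By Ramsey's theorem, there is an infinite set $I$ of indices such that $\rk T_{ij}=r$ is constant for $i<j$ in $I$. Since $T_{ik}=T_{ij}T_{jk}$, for indices in $I$ the image $V_i$ of $T_{ij}$ depends only on $i$, its kernel $N_j$ depends only on $j$, and $V_j\cap N_j=0$ for $j>\min I$. Represent these subspaces by decomposable vectors $v_i\in\Lambda^rE$ and $\nu_j\in\Lambda^{n-r}E$, so that $v_j\wedge\nu_j\ne0$. Some $v_j$ is a linear combination of earlier $v_i$. Hence $v_i\wedge\nu_j\ne0$ for some $i<j$, and the image and kernel of $T_{ij}$ meet trivially.
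\end{proof}

Finally, we describe the homological obstruction. Let $\mu:\Lambda^2\fg\to\fg$ be the linear map induced by the bracket. Let $R\subseteq\ker\mu$ be the additive subgroup generated by all elements
\[
[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y,
\]
together with all differences $x\wedge y-x'\wedge y'$ such that $[x,y]=[x',y']$. The set of generators is closed under scalars, so $R$ is a subspace. Put
\[
\cQ(\fg):=(\ker\mu)/R .
\]
Using only the generators of the first kind would give $H_2(\fg)$.

\begin{lemma}\label{lem:factor}
Let $\phi:\fg\to\cL$ be Lie multiplicative. Suppose that $(x,y)\mapsto\phi([x,y])$ is biadditive and that $\cQ(\fg)=0$. Then some additive map $\psi:[\fg,\fg]\to\cL$ agrees with $\phi$ on all commutators.
\end{lemma}

\begin{proof}
The given biadditive map takes equal values at $(\lambda x,y)$ and $(x,\lambda y)$, and it vanishes at $(\lambda x,x)$, for all $\lambda\in\FF$. It therefore induces an additive map $\Lambda^2\fg\to\cL$. This map kills the generators of $R$ of the first kind by the Jacobi identity in $\cL$, and those of the second kind by construction. Since $R=\ker\mu$, it factors through $\mu$.
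\end{proof}

\begin{lemma}\label{lem:vanishing}
We have $\cQ(\fg)=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\fg$ is semisimple;
\item[(b)] $\FF$ is algebraically closed, and the set of non-commutators is empty or has codimension at least $2$ in $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Whitehead's lemma $H_2(\fg)=0$.

For (b), let $\omega$ be a linear functional on $\Lambda^2\fg$ that vanishes on $R$. We must show that it vanishes on $\ker\mu$. The set
\[
\Gamma:=\{([x,y],\omega(x\wedge y)):x,y\in\fg\}\subseteq\fg\times\FF
\]
is constructible and irreducible. Its projection to $\fg$ is injective, because $\omega(R)=0$, and has dense image. In characteristic zero this implies that $\overline\Gamma\to\fg$ is birational. Hence there are coprime polynomials $p$ and $q\neq0$ on $\fg$ such that
\[
q([x,y])\,\omega(x\wedge y)=p([x,y]),\qquad x,y\in\fg .
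\]
Suppose that $q$ is not constant. The hypersurface $q=0$ is not covered by the non-commutators and the set $p=q=0$, as both have smaller dimension. So it contains a commutator at which $p\ne0$, contrary to the last identity. We may thus take $q=1$. Replacing $x$ by $tx$ and using the density of the commutators, we find $p(tw)=tp(w)$ for all $w$ and $t$. Therefore $p$ is linear and $\omega=p\circ\mu$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We treat simple algebras first, then Fitting components of arbitrary algebras, and then algebras consisting of commutators. The following lemma takes the place of the semigroup theorem of \cite{GKTsemi}. Write $\bg:=\fg\otimes_\FF\overline\FF$, and let $\overline\cS$ be the Zariski closure in $\End(\bg)$ of the multiplication semigroup $\cS$ of $\fg$. It is a semigroup containing $\ad\bg$.

\begin{lemma}\label{lem:density}
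Suppose that $\bg$ is simple of rank at least $2$. Let $\fh$ be a Cartan subalgebra of $\bg$, let $U$ be the sum of the root spaces, and let $P$ be the projection onto $U$ along $\fh$. Then $gP\in\overline\cS$ for every $g\in\SL(U)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the root system, with root vectors $e_\gamma$. Choose $h\in\fh$ such that the values $\gamma(h)$, $\gamma\in\Phi$, are distinct and nonzero, and put $D:=\ad h|_U$. The set
\[
G:=\{g\in\GL(U):gP\in\overline\cS\}
\]
is a closed subsemigroup of $\GL(U)$ containing $D$. A nonempty closed subsemigroup of an algebraic group is a subgroup, so $G$ is an algebraic group and $P\in\overline\cS$. Consequently $G$ contains every invertible operator of the form $P\ad y|_U$, $y\in\bg$.

Fix $\beta\in\Phi$ and put $N:=D^{-1}P\ad e_\beta|_U$. Taking $y=h+te_\beta$, we see that $1+tN\in G$ for all but finitely many $t$. Hence $N\in\Lie G$. In terms of the matrix units of the basis $(e_\gamma)$,
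\[
N=\sum_{\gamma,\,\gamma+\beta\in\Phi}\lambda_\gamma E_{\gamma+\beta,\gamma},\qquad\lambda_\gamma\ne0 .
\]
Conjugation by $D$ preserves $\Lie G$ and multiplies the summands by the distinct scalars $1+\beta(h)/\gamma(h)$. Therefore $E_{\delta,\gamma}\in\Lie G$ whenever $\gamma,\delta,\delta-\gamma\in\Phi$.

Join two roots by an edge when their difference is a root. Let $\delta\ne\pm\gamma$. If $(\gamma,\delta)>0$, then $\gamma$ and $\delta$ are adjacent. If $(\gamma,\delta)<0$, then both are adjacent to $\gamma+\delta$. Since $\Phi$ is irreducible of rank at least $2$, each $\gamma$ is nonorthogonal to some $\delta\ne\pm\gamma$, so $\gamma$ is also connected to $-\gamma$. Thus any two nonorthogonal roots are connected, and the graph is connected by irreducibility. The matrix units found above therefore generate $\fsl(U)$, and $G\supseteq\SL(U)$.
\end{proof}

\begin{proposition}\label{prop:simple}
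Let $\fg$ be simple and let $\phi:\fg\to\cL$ be Lie multiplicative. Then $\phi$ is additive on $\Theta\fg$ for every $\Theta\in\cS$.
\end{proposition}

\begin{proof}
The assertion does not involve the ground field. Replacing $\FF$ by the centroid of $\fg$, we may assume that $\bg$ is simple. Suppose that the assertion fails, and let $\Theta=\ad c_1\cdots\ad c_m$ be a counterexample of least rank $r$. Clearly $r\ge1$.

\emph{Case $r=1$.} By Engel's theorem, there are $a,b\in\fg$ such that $c:=[a,b]$ does not commute with $a$. Let $\Pi$ be the plane spanned by $a$ and $b$. We claim that $\rho_c\Delta(p,q)=0$ for all $p,q\in\Pi$.

If $p,q$ are linearly independent, then $c=[\lambda p,q]$ for some $\lambda\in\FF$. Both $\rho_{\lambda p}$ and $\rho_q$ annihilate $\Delta(p,q)$ by \eqref{eq:transport}, and hence so does $\rho_c$. If $p,q$ are nonzero and dependent, choose $s\in\Pi\setminus\FF p$. By \eqref{eq:cocycle},
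\[
\Delta(p,q)=\Delta(q,s)+\Delta(p,q+s)-\Delta(p+q,s),
\]
and each term on the right is zero or the defect of an independent pair. This proves the claim, so $\phi$ is additive on the nonzero subspace $[c,\Pi]$.

The subspaces $\Theta_1[c,\Pi]$, $\Theta_1\in\cS$, span a nonzero ideal, hence span $\fg$. So $\Theta\Theta_1[c,\Pi]\ne0$ for some $\Theta_1\in\cS$, and this subspace is the line $\Theta\fg$. Lemma~\ref{lem:transport}(a) gives a contradiction.

\emph{Case $r\ge2$.} We claim that there are $\Theta_1,\Theta_2\in\cS$ and $u,v\in\fg$ such that
\begin{equation}\label{eq:position}
\rk\bigl(\Theta\Theta_1\,\ad[x,y]\,\Theta_2\Theta\bigr)=r,
\qquad\text{where } x:=\Theta_2\Theta u,\quad y:=\Theta_2\Theta v .
\end{equation}
This rank never exceeds $r$, so \eqref{eq:position} is a Zariski-open condition. It suffices to satisfy it with $\Theta_1,\Theta_2\in\overline\cS$ and $u,v\in\bg$.

By Lemma~\ref{lem:generic}, there is a regular semisimple $h\in\bg$ such that $U:=[h,\bg]$ satisfies
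\[
\ker\ad c_1+U=\bg=\ker\ad c_m+U .
\]
Let $\fh$ be the centralizer of $h$, and let $P$ be the projection onto $U$ along $\fh$. The second equality gives $\Theta U=\Theta\bg$, so $\Theta$ is injective on some $r$-dimensional subspace $W_1\subseteq U$. Taking orthogonal complements for the Killing form in the first equality gives $[c_1,\bg]\cap\fh=0$. Thus $\dim P\Theta\bg=r$.

Take a principal $\fsl_2$-triple $(e,h_0,f)$ with $e,f\in U$ and $h_0=[e,f]\in\fh$. Then $\ad h_0$ is invertible on $U$. Choose an $r$-dimensional subspace $W_2\subseteq U$ containing $e$ and $f$. If $\bg$ has rank at least $2$, choose $g_1,g_2\in\SL(U)$ with
\[
g_2P\Theta\bg=W_2,\qquad g_1[h_0,W_2]=W_1,
\]
and put $\Theta_i:=g_iP$. These operators belong to $\overline\cS$ by Lemma~\ref{lem:density}. If $\bg$ has rank one, then $r=2$ and $W_1=W_2=U$, and we put $\Theta_1=\Theta_2:=\ad h$. In both cases $u,v$ can be chosen so that $x=e$ and $y=f$, and then \eqref{eq:position} holds. This proves the claim.

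Now take a solution of \eqref{eq:position} with $\Theta_1,\Theta_2\in\cS$ and $u,v\in\fg$, and put $W:=\Theta_2\Theta\fg$. Then $\dim W=r$, and $x,y$ are nonzero elements of $W$. Since $[x,x]=[y,y]=0$, the spaces $[x,W]$ and $[y,W]$ have dimension less than $r$. Both are images of operators in $\cS$, so $\phi$ is additive on them by minimality. By Lemma~\ref{lem:transport}, $\phi$ is additive on $[[x,y],W]$, and hence on $\Theta\Theta_1[[x,y],W]=\Theta\fg$. This is again a contradiction.
\end{proof}

For general $\fg$, suitable instances of \eqref{eq:jacobi} supply the relations needed to pass through the radical.

\begin{proposition}\label{prop:fitting}
Every Lie multiplicative map $\phi:\fg\to\cL$ is additive on $\fg_1(x)$, for every $x\in\fg$.
\end{proposition}

\begin{proof}
We use induction on $n=\dim\fg$. Write $D:=\ad x$ and $V:=\fg_1(x)$. The case $n=0$ is trivial, and the simple case is contained in Proposition~\ref{prop:simple}.

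Suppose that $\fg=\fa\oplus\fb$ for proper ideals $\fa,\fb$. Then $V=(V\cap\fa)\oplus(V\cap\fb)$, and $\phi$ is additive on each summand by induction. For $u\in V\cap\fa$ and $v\in V\cap\fb$, identity \eqref{eq:jacobi} with $y=x+u$ and $z=x+v$ reads $\Delta(-D^2u,D^2v)=0$. Thus $\Delta(V\cap\fa,V\cap\fb)=0$, and $\phi$ is additive on $V$.

In the remaining case $\fg$ has a nonzero abelian ideal $\fa$. We may replace $\phi$ by the map $w\mapsto(\phi(w),w)$ into $\cL\oplus\fg$. We may then replace the codomain, still denoted by $\cL$, by the additive span of the image, which is a Lie subring. Put $A:=V\cap\fa=D^n\fa$. We first show that
\begin{equation}\label{eq:mixed}
\Delta(a,b)=0,\qquad a\in A,\ b\in V .
\end{equation}
Choose $z_0\in V$ with $D^{n+2}z_0=b$. For $t\in\FF$, consider the operator
\[
A\to A,\qquad u\mapsto D^n[Du,z_0+tx]=D^n[Du,z_0]-tD^{n+2}u .
\]
Since $D$ is invertible on $A$, this operator is invertible for some $t$. Fix such a $t$, and let $u\in A$ be the preimage of $a$. Choose $w\in A$ with $D^{n+2}w=-D^n[u,Dz_0]$, and put
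\[
y:=x+u,\qquad z:=z_0+tx+w .
\]
As $\fa$ is abelian,
\[
D^n[[x,y],z]=a,\qquad
D^n[y,[x,z]]=D^{n+2}z_0+D^{n+2}w+D^n[u,Dz_0]=b .
\]
Applying $\rho_x^n$ to \eqref{eq:jacobi} now proves \eqref{eq:mixed}. In particular, $\phi(A)$ is an additive subgroup of $\cL$.

Let $\mathcal I$ be the subgroup of $\cL$ generated by the elements $\phi(b+a)-\phi(b)$ with $b\in\fg$ and $a\in\fa$. Each $\rho_c$ sends generators to generators, so $\mathcal I$ is an ideal. The map $\phi$ induces a Lie multiplicative map $\fg/\fa\to\cL/\mathcal I$, and the induction hypothesis gives $\Delta(V,V)\subseteq\mathcal I$. By \eqref{eq:mixed},
\[
\rho_x^n\bigl(\phi(b+a)-\phi(b)\bigr)=\phi(D^nb+D^na)-\phi(D^nb)=\phi(D^na),
\]
so $\rho_x^n\mathcal I\subseteq\phi(A)$. For $p,q\in V$ we therefore have
\[
\Delta(D^np,D^nq)=\rho_x^n\Delta(p,q)=\phi(a_0)
\]
for some $a_0\in A$. The $\fg$-coordinate of the left side is $0$, and that of the right side is $a_0$. Hence $a_0=0$. Since $D^nV=V$, the map $\phi$ is additive on $V$.
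\end{proof}

\begin{proposition}\label{prop:central}
Suppose that every element of $\fg$ is a commutator, and let $\phi:\fg\to\cL$ be Lie multiplicative. Then $(x,y)\mapsto\phi([x,y])$ is biadditive.
\end{proposition}

\begin{proof}
We may assume that $\fg\ne0$. Let $K$ be the subgroup of $\cL$ generated by all values of $\Delta$. By \eqref{eq:transport}, it is invariant under every $\rho_x$. Hence the set
\[
C:=\{w\in\fg:\rho_wK=0\}
\]
is invariant under $\cS$. By \eqref{eq:transport} and antisymmetry, it suffices to prove that $C=\fg$.

Proposition~\ref{prop:fitting} says that $\rho_x^nK=0$ for every $x$. Each $w\in\fg_1(x)$ has the form $(\ad x)^{2n-1}w'$, and then $\rho_w$ is an integer combination of the operators $\rho_x^i\rho_{w'}\rho_x^{2n-1-i}$. All of these annihilate $K$. Therefore
\begin{equation}\label{eq:fitting-in-C}
\fg_1(x)\subseteq C,\qquad x\in\fg .
\end{equation}

Let $w\in\fg$ be arbitrary. Write $w=[c_1,w_1]$, $w_1=[c_2,w_2]$, and so on. Lemma~\ref{lem:stable}, applied to the operators $\ad c_i$, gives $\Theta\in\cS$ and $\Theta'\in\cS\cup\{1\}$ such that
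\[
w\in\Theta'\Theta\fg,\qquad\rk\Theta^2=\rk\Theta .
\]
Thus $\rk\Theta$ is the number of nonzero eigenvalues of $\Theta$ in $\overline\FF$, counted with algebraic multiplicity.

Let $M$ be the direct sum of the factors of a composition series of the adjoint module. For $T\in\cS$, let $T_M$ be the induced operator on $M$. It has the same characteristic polynomial as $T$, and $\rk T_M\le\rk T$. The image of $\fg$ in $\End(M)$ is reductive, because $M$ is a semisimple module. It is also perfect, so it is semisimple. Apply Lemma~\ref{lem:generic} to this image and to the last factor of $\Theta$. We obtain $x\in\fg$ such that, with $D:=\ad x$,
\[
\rk(\Theta D^n)\ge\rk(\Theta D^n)_M=\rk\Theta_M\ge\rk\Theta .
\]
The last inequality follows by counting nonzero eigenvalues. Hence $\Theta\fg=\Theta\fg_1(x)$, and \eqref{eq:fitting-in-C} gives $w\in\Theta'\Theta\fg_1(x)\subseteq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
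Suppose that every element of $\fg$ is a commutator, and let $\phi$ be Lie multiplicative. Lemma~\ref{lem:vanishing} gives $\cQ(\fg)=0$. By Proposition~\ref{prop:central} and Lemma~\ref{lem:factor}, $\phi$ agrees with an additive map on all commutators, that is, on all of $\fg$.

Conversely, suppose that $w$ is not a commutator. Following \cite{Sos1}, let $\chi:\fg\to\ZZ$ be the indicator function of $\{w\}$, and regard $\ZZ$ as an abelian Lie ring. Then $\chi$ is Lie multiplicative, but $\chi(2w)\ne2\chi(w)$.
\end{proof}

For simple algebras we can describe all Lie multiplicative maps, whether or not the bracket is surjective.

\begin{corollary}\label{cor:simple}
Let $\fg$ be a finite-dimensional simple Lie algebra over a field of characteristic zero. A map $\phi:\fg\to\cL$ is Lie multiplicative if and only if $\phi=\psi+\tau$, where $\psi$ is a Lie ring homomorphism, $\tau$ vanishes on commutators, and the values of $\tau$ commute with each other and with $\psi(\fg)$.
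\end{corollary}

\begin{proof}
Every such sum is clearly Lie multiplicative. Conversely, Proposition~\ref{prop:simple} with $\Theta=\ad x$ shows that $\phi([x,y])$ is biadditive and that all defects commute with $\phi(\fg)$. Lemmas~\ref{lem:factor} and~\ref{lem:vanishing} give an additive $\psi:\fg\to\cL$ such that $\tau:=\phi-\psi$ vanishes on commutators. Each $w\in\fg$ is a sum of commutators, so $\tau(w)$ is a sum of defects. It is therefore central in the additive span of $\phi(\fg)$, which contains $\psi(\fg)$ and $\tau(\fg)$. Finally, $[\psi(x),\psi(y)]=[\phi(x),\phi(y)]=\psi([x,y])$.
\end{proof}

\begin{remark}\label{rem:general}
Over any field of characteristic zero, a finite-dimensional Lie algebra $\fg$ is Lie rigid if and only if every element is a commutator and $\cQ(\fg)=0$. Only the necessity of $\cQ(\fg)=0$ remains to be checked. The space $E:=\Lambda^2\fg/R$ is a Lie algebra under $[\xi,\eta]:=\mu(\xi)\wedge\mu(\eta)+R$. If every element is a commutator, then $\phi([x,y]):=x\wedge y+R$ defines a Lie multiplicative map $\phi:\fg\to E$ with $\mu\phi=\mathrm{id}$. If $\phi$ is additive, then it is surjective. In that case $\mu$ is injective on $E$, which means that $\cQ(\fg)=0$.
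\end{remark}

\section{Bijections and uniqueness of addition}\label{sec:bijections}

When $\phi$ is bijective, its defect can be pulled back to the domain, where centralizers are additive subgroups. We start from Titov's observation, reported in \cite{Arz}, that the pulled-back defect of a pair commutes with both members of the pair. The new step is to apply it to three elements at once. Transport by \eqref{eq:transport} then takes care of $2$-torsion.

\begin{proof}[Proof of Theorem~\ref{thm:centerless}]
For $s\in\cL$, the set $C(s):=\{x\in\cR:\rho_xs=0\}$ is the centralizer of $\phi^{-1}(s)$, so it is an additive subgroup of $\cR$. By \eqref{eq:transport}, $C(\Delta(x,y))$ contains $x$ and $y$, and hence also $x+y$. Set
\[
d(x,y):=\phi^{-1}(\Delta(x,y)),\qquad T(x,y,z):=[z,d(x,y)] .
\]
Then $T$ is symmetric in its first two arguments and additive in the third, and $T(x,y,x)=0$.

Given $x,y,z\in\cR$, consider
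\[
s:=\phi(x+y+z)-\phi(x)-\phi(y)-\phi(z)=\Delta(x,y)+\Delta(x+y,z).
\]
Both terms on the right are annihilated by $\rho_{x+y}$, so $x+y\in C(s)$. By symmetry $y+z\in C(s)$, and therefore $x-z\in C(s)$. Moreover, $\rho_zs=\rho_z\Delta(x,y)$, which means that $[z,\phi^{-1}(s)]=T(x,y,z)$. Using the symmetry of $s$ once more, we obtain
\[
T(x,y,z)=[z,\phi^{-1}(s)]=[x,\phi^{-1}(s)]=T(y,z,x).
\]
Thus $T$ is symmetric in all three arguments, and hence additive in each. Polarizing $T(x,y,x)=0$ gives $2T=0$. If $\cR$ is $2$-torsion-free, then $T=0$ and $d(x,y)$ is central.

In general, \eqref{eq:transport} gives $T(x,y,z)=d([z,x],[z,y])$. Fix $w\in\cR$ and put
\[
F(p,q,p',q'):=T([p,q],[p',q'],w).
\]
This map is additive in each argument, $2F=0$, and
\[
[w,T(x,y,z)]=F(z,x,z,y).
\]
The left side is additive in $z$, so $F(z,x,z',y)+F(z',x,z,y)=0$ for all $z,z',x,y$. Since $2F=0$, the map $F$ is symmetric in its first and third arguments. For the same reason it is symmetric in its first two arguments. Consequently
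\[
[w,[z,d(x,y)]]=F(z,x,z,y)=F(x,z,z,y)=F(z,z,x,y)=0 .
\]
Hence $d(x,y)$ lies in the second center of $\cR$.

The center and the second center are defined by the vanishing of brackets, so $\phi$ maps them onto those of $\cL$. If the center is trivial, then so is the second center, and $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UA}]
Suppose that $w\ne w'$ are elements of $\cN$ with $w-w'\in\fz$. As in \cite[Proposition~1]{Arz}, let $\sigma$ be the permutation of $\fg$ that exchanges $w$ and $w'$ and fixes everything else. It fixes all commutators and moves elements only by central vectors, so it is Lie multiplicative. Choose $a$ such that $a,w-a\notin\{w,w'\}$. Then $\sigma(a)+\sigma(w-a)=w\ne\sigma(w)$, so $\fg$ does not have unique addition.

Conversely, suppose that each coset of $\fz$ meets $\cN$ at most once, and let $\phi:\fg\to\cL$ be a Lie multiplicative bijection. By Theorem~\ref{thm:centerless}, we may assume that $\fz\ne0$. The set $\cN$ maps injectively to $\fg/\fz$, so it is empty or has codimension at least $\dim\fz$. In view of the excluded case, it is empty or has codimension at least $2$. In particular, $\fg=[\fg,\fg]$. The defect of $\phi$ is central by Theorem~\ref{thm:centerless}, so $\phi([x,y])$ is biadditive. Lemmas~\ref{lem:factor} and~\ref{lem:vanishing} give an additive map $\psi:\fg\to\cL$ that agrees with $\phi$ outside $\cN$.

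It remains to compare $\phi$ and $\psi$ at a point $w\in\cN$. The set $\cN$ is stable under nonzero scalars and does not contain $0$, so the hypothesis forces $\cN\cap\fz=\emptyset$. Hence $\psi|_\fz=\phi|_\fz$ is a bijection onto the center $Z$ of $\cL$. Two elements are congruent modulo the center exactly when they have the same adjoint operator. Therefore $\phi$ maps $w+\fz$ bijectively onto a coset of $Z$. For $0\ne z\in\fz$ we have $w+z\notin\cN$, so
\[
\phi(w+z)=\psi(w)+\psi(z).
\]
The coset in question is thus $\psi(w)+Z$, and these values account for all of its elements except $\psi(w)$. It follows that $\phi(w)=\psi(w)$, and $\phi=\psi$ is additive.
\end{proof}

\begin{remark}
In the case excluded from Theorem~\ref{thm:UA}, the proof shows that the coset condition is still necessary, and that it is sufficient when $\cQ(\fg)=0$. We do not know whether it is always sufficient. For a nonsplit semisimple algebra in characteristic zero, Theorem~\ref{thm:main} reduces (A) to the surjectivity of the bracket, which we have not studied here. Nor do we know whether Theorem~\ref{thm:main} holds in positive characteristic, where the proofs of Lemmas~\ref{lem:generic}, \ref{lem:vanishing} and~\ref{lem:density} do not apply.
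\end{remark}

\end{document}
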